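\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[square]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\NNIL}{\mathsf{NNIL}}
\newcommand{\AR}{\mathsf{AR}}
\newcommand{\parr}{\mathsf{par}}
\newcommand{\adm}{\mathrel{|\!\!\sim}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Kc}{\mathcal K}
\newcommand{\up}{{\uparrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\DNEXP}{\mathsf{2NEXP}}
\newcommand{\coDNEXP}{\mathsf{co2NEXP}}

\begin{document}
\title{Relative admissibility in intuitionistic logic:\\ beyond NNIL}
\author{Claude}
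\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the admissible rules of intuitionistic logic relative to a set $\Gamma$ of formulas in finitely many parameters, without assuming that these formulas are $\NNIL$. We axiomatize $\Gamma$-admissibility for every finite $\Gamma$. When $\Gamma$ consists of all parameter formulas, projective resolutions need not exist. We prove that the relation is decidable nevertheless: it is $\coNEXP$-complete for at most one parameter and $\coDNEXP$-complete for two or more. We also show that Mojtahedi's system for $\NNIL$-admissibility is complete exactly when the set of parameters is empty or infinite.
\end{abstract}

\tableofcontents

\section{Introduction}
\citet{Ghil99} showed that the unifiers of an intuitionistic formula are governed by finitely many projective formulas. From this \citet{Iem01} deduced that Visser's rules form a base for the admissible rules of $\IPC$. \citet{Moj22a} relativised both results, for use in his work on the provability logic of Heyting Arithmetic \citep{Moj22b}. In his setting some atoms are \emph{parameters}, which are never substituted. Given a set $\Gamma$ of parameter formulas, a rule $A/B$ is \emph{$\Gamma$-admissible} if it is admissible in the theory $\IPC+E$ for every $E\in\Gamma$. His main theorem concerns the case where $\Gamma$ is the set of $\NNIL$ formulas in a finite set $\parr$ of parameters. It states that a system $\AR_\parr$ axiomatizes this relation, whose decidability comes from finite projective resolutions.

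\citet{MP24} extended the resolutions to every finite $\Gamma$, and remarked that the axiomatization does not seem to generalise in a straightforward way. They also considered the set of \emph{all} parameter formulas. With infinitely many parameters the resulting relation is just derivability, since fresh parameters can stand in for variables. With finitely many parameters this argument is not available. Admissibility in each single theory $\IPC+E$ is decidable by \citet{Ryb92}, but there are infinitely many such theories, and as far as we know the decidability of their intersection was not known.

In this paper we remove the $\NNIL$ hypothesis. Let $P$ be a finite set of parameters.
\begin{enumerate}
\item For every finite $\Gamma$ we give an explicit system $\AR_\Gamma$ which axiomatizes $\Gamma$-admissibility (Theorem~\ref{finite}).
\item Let $\Gamma$ be the set of all formulas over $P$. If $P\ne\emptyset$, finite projective resolutions need not exist (Theorem~\ref{nores}). Still, a rule of size $n$ is $\Gamma$-admissible iff it is derivable in $\AR_{\Gamma_k}$, where $\Gamma_k$ is an explicit finite set and $k=2^{2^{O(n)}}$ (Theorem~\ref{main}).
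\item This relation is $\coNEXP$-complete if $|P|\le1$, and $\coDNEXP$-complete if $|P|\ge2$ (Theorem~\ref{complexity}). Here $\DNEXP$ is nondeterministic doubly exponential time. For infinitely many parameters the relation is only $\mathsf{PSPACE}$-complete, by \citet{MP24} and \citet{Sta79}.
\end{enumerate}

The $\NNIL$ case itself needs a correction. In the version of \citep{Moj22a} that we consulted, the set of parameters is finite by convention, and then $\AR_\parr$ is incomplete unless $\parr=\emptyset$ (Proposition~\ref{counter}). Corollary~\ref{prime} supplies a complete system for this case. For infinitely many parameters, which is the convention of \citep{Moj22b}, we prove that $\AR_\parr$ is complete and that the relation is $\coNEXP$-complete (Theorem~\ref{nnil}).

Section~\ref{sec-finite} builds on known methods: Ghilardi's substitutions in the relative form of \citep{MP24}, Iemhoff's saturated sets, the extension rules with parameters of \citet{Jer12,Jer15}, and the exponential certificates of \citet{Jer07}. The main new work is in Sections~\ref{sec-all} and~\ref{sec-compl}. There we replace a substitution by a labelling of a finite part of the universal model, which must then be shrunk without making two of its points bisimilar. A similar difficulty, preserving extensionality, arises in decision procedures for set theory \citep{OP12}.

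\section{Preliminary definitions and facts}

\subsection{Language and relative admissibility}
Formulas are built with $\bot,\wedge,\vee,\to$ from infinitely many variables and a set $\parr$ of parameters. Except in Theorem~\ref{nnil}, $\parr$ is a finite set $P$. We write $\Lc(P)$ for the set of formulas whose atoms lie in $P$, and $\vdash$ for derivability in $\IPC$. Substitutions fix all parameters. For a set $\Gamma$ of parameter formulas, put
\[
A\adm_\Gamma B\quad\text{iff}\quad E\vdash\theta(A)\text{ implies }E\vdash\theta(B),\text{ for all }E\in\Gamma\text{ and all }\theta .
\]
We abbreviate $\adm_{\Lc(P)}$ to $\adm_P$. A formula $E$ is \emph{prime} if $E\vdash B\vee C$ implies $E\vdash B$ or $E\vdash C$. A \emph{prime theory} is a consistent, deductively closed set with the same property. A formula is $\NNIL$ if no implication occurs in the antecedent of an implication.

Kripke models are finite posets with a persistent valuation. We say that $u$ \emph{sees} $v$ if $u\le v$, and we call $\up u=\{v:u\le v\}$ the \emph{cone} of $u$. The \emph{colour} of a node is the set of parameters true at it. The model $\theta(K)$ has the frame of $K$, with $x$ true where $K$ forces $\theta(x)$. Thus $\theta(K),w\Vdash C$ iff $K,w\Vdash\theta(C)$.

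\subsection{The universal model}
A \emph{separator} of two points is a third point seen by exactly one of them. A model over $P$ is \emph{reduced} if any two distinct points of the same colour have a separator. We use the following standard facts about the universal model $U$ over $P$ \citep{Bel86,CZ97}.
\begin{itemize}
\item[(U1)] Cones in $U$ are finite. Up to isomorphism, the finite upsets of $U$ are exactly the finite reduced models.
\item[(U2)] Let $Y\subseteq U$ be a finite upset whose colours all contain $\eps\subseteq P$. There is a unique point $s=\langle\eps,Y\rangle$ of colour $\eps$ with $\up s=Y\cup\{s\}$.
\item[(U3)] Every finite model has a unique colour-preserving p-morphism $\pi$ into $U$, and $\pi$ preserves the truth values of formulas in $\Lc(P)$. If $w$ has colour $\eps$ and $Y$ is the image of its strict successors, then $\pi(w)=\langle\eps,Y\rangle$.
\end{itemize}
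We say that $w$ \emph{lies over} $\pi(w)$. Induction from the top, using (U2), gives:
\begin{itemize}
\item[(U4)] Let $Y\subseteq U$ be a finite upset and $s\notin Y$. If every point of $\up s\setminus Y$ has colour $\eps$ and sees all of $Y$, then $s=\langle\eps,Y\rangle$.
\end{itemize}
The de Jongh formulas of a point $s$ of colour $\eps$ are
\[
\varphi_s=\bigwedge\eps\wedge\Bigl(\bigvee(P\setminus\eps)\vee\bigvee_{u>s}\psi_u\to\bigvee_{u>s}\varphi_u\Bigr),\qquad
\psi_s=\varphi_s\to\bigvee_{u>s}\varphi_u .
\]
In $U$, the formula $\varphi_s$ holds exactly on $\up s$, and $\psi_s$ holds exactly at the points that do not see $s$. For $C\in\Lc(P)$ we have $\varphi_s\vdash C$ iff $s\Vdash C$.

For $P=\{p\}$ the model $U$ is the Rieger--Nishimura ladder $w_0,w_1,\dots$, in which $w_i<w_j$ iff $j\le i-2$.

\subsection{Types}
Let $\Phi\supseteq P$ be a finite set closed under subformulas. A \emph{type} is a set $t\subseteq\Phi$ which omits $\bot$, obeys the classical clauses for the conjunctions and disjunctions in $\Phi$, and contains $D$ whenever it contains $C$ and $C\to D$. Its colour is $t\cap P$. The type of a node is the set of members of $\Phi$ that it forces. An empty intersection of types is understood to be $\Phi$.

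For a type $t$ and $I\subseteq\Phi$, write $t\lhd I$ if $t\subseteq I$ and every implication $C\to D$ in $I\setminus t$ has $C\in t$ and $D\notin t$. A set $G$ of types is \emph{witnessed} if for all $t\in G$ and $(C\to D)\in\Phi\setminus t$ there is $t'\supseteq t$ in $G$ with $C\in t'$ and $D\notin t'$.

\begin{lemma}\label{root}
\textup{(a)} Let $I$ be the intersection of the root types of $K_1,\dots,K_r$, where $r\ge0$. A new root below the disjoint union of these models has a type $t\lhd I$, which depends only on $I$ and on the atoms true at the new root. Conversely, if $t\lhd I$, then a new root with the atoms of $t$ has type $t$.

\textup{(b)} Let $G$ be witnessed and $t\in G$. Let $I$ be an intersection of supersets of $t$, among which are all $t'\in G$ with $t'\supsetneq t$. Then $t\lhd I$.
\end{lemma}
\begin{proof}
The new root forces $C\to D$ iff this formula is in $I$ and the root refutes $C$ or forces $D$. So (a) follows by induction on formulas. For (b), let $(C\to D)\in I\setminus t$ have the witness $t'$. Then $t'$ omits $C\to D$, so $I\not\subseteq t'$, and hence $t'=t$.
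\end{proof}

It follows, by induction from the largest types down, that every member of a witnessed set $G$ is the root type of a model all of whose types are in $G$.

\subsection{Relative extendibility}
Let $E\in\Lc(P)$. Let $\Kc$ be a class of rooted models over a fixed finite set of atoms, closed under taking cones. We call $\Kc$ \emph{$E$-extendible} if the following holds. Whenever a new coloured root below $r\ge0$ members of $\Kc$ forces $E$, the variables can be valued at that root so that the resulting model is in $\Kc$.

The next lemma is essentially in \citep{MP24}, and the substitution is Ghilardi's. We include the short proof.

\begin{lemma}\label{bridge}
If $\Kc$ is $E$-extendible and $\Kc\Vdash A$, there is $\theta$ such that $E\vdash\theta(A)$ and $\theta(K)=K$ for all $K\in\Kc$.
\end{lemma}
\begin{proof}
Let $\Phi$ consist of the given atoms and the subformulas of $A$ and $E$. Let $G$ be the set of types occurring in $\Kc$, and put
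\[
C=\bigwedge_{t\subseteq\Phi,\ t\notin G}\Bigl(\bigwedge t\to\bigvee(\Phi\setminus t)\Bigr).
\]
A node forces $C$ iff all types in its cone are in $G$. Hence $\Kc\Vdash C$ and $C\vdash A$. Suppose that $w$ forces $E$ and its strict successors force $C$. Replacing these successors by members of $\Kc$ of the same types, we see from Lemma~\ref{root}(a) that some valuation of the variables at $w$ makes $C$ true there.

List the sets of variables as $X_1,\dots,X_N$, with supersets first. Let $\theta_j(x)$ be $C\to x$ for $x\in X_j$, and $C\wedge x$ for $x\notin X_j$. Put $\theta=\theta_1\cdots\theta_N$. Then $\theta(K)=K_N$, where $K_0=K$ and $K_j=\theta_j(K_{j-1})$. At stage $j$, nodes forcing $C$ are unchanged. Any other node receives those variables of $X_j$ which hold at all nodes above it that force $C$. In particular $\theta$ fixes the members of $\Kc$.

Let $K\Vdash E$. We show by induction from the top that each node $w$ eventually forces $C$. Let $i$ be the first stage at which all strict successors of $w$ force $C$. Let $X_j$ be a valuation at $w$ that then makes $C$ true. If $i>0$, some successor first forces $C$ at stage $i$. Its variables lie in $X_i$, so $X_j\subseteq X_i$. Thus $j\ge i$ in every case. Unless $w$ already forces $C$, it receives exactly $X_j$ at stage $j$, and then it forces $C$. Hence $E\vdash\theta(C)$, and so $E\vdash\theta(A)$.
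\end{proof}

\section{Admissible rules relative to a finite set}\label{sec-finite}

\subsection{The system $\AR_\Gamma$}
Let $\Gamma\subseteq\Lc(P)$ be finite. We use sequents $\Delta\rhd\Theta$, where $\Delta$ and $\Theta$ are finite sets of formulas. Such a sequent is \emph{$\Gamma$-admissible} if, for all $E\in\Gamma$ and all $\theta$, whenever $E$ proves every member of $\theta(\Delta)$ it proves some member of $\theta(\Theta)$. For $\eps\subseteq P$ and formulas $X_1,\dots,X_m,Y$ with $m\ge0$, put
\begin{equation}\label{HZ}
Z=\bigvee_{i\le m}X_i\vee\bigvee(P\setminus\eps),\qquad H=\bigwedge\eps\wedge(Z\to Y).
\end{equation}
Let $\Gamma_{<E}=\{E'\in\Gamma:E'\vdash E\text{ and }E\nvdash E'\}$. The system $\AR_\Gamma$ has the rules of weakening and cut, and the following axioms.
\begin{itemize}
\item[$\mathsf{Ax}$:] $\Delta\rhd\Theta$, whenever $\Delta\vdash C$ for some $C\in\Theta$.
\item[$\mathsf{Cov}$:] $\emptyset\rhd\Gamma$.
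\item[$\mathsf V_E$:] $E,\ H\to Z\ \rhd\ H\to X_1,\dots,H\to X_m,\ \Gamma_{<E}$, whenever $E\in\Gamma$ and $H\vdash E$.
\end{itemize}

For a deductively closed set $T$, let $G_T$ be the set of types $u\cap\Phi$ of the prime theories $u\supseteq T$. This set is witnessed.

\begin{lemma}\label{visser}
Let $I$ be an intersection of members of $G_T$, and let $\eps\subseteq I\cap P$. In \eqref{HZ} take $Y=\bigwedge I$ and $\{X_1,\dots,X_m\}=\Phi\setminus I$.
\begin{itemize}
\item[\textup{(a)}] No $H\to X_i$ is in $T$.
\item[\textup{(b)}] If $(H\to Z)\notin T$, then $t\lhd I$ for some $t\in G_T$ of colour $\eps$.
\item[\textup{(c)}] If $E\in\Lc(P)$ belongs to a type $t_0\lhd I$ of colour $\eps$, then $H\vdash E$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) One of the intersected types omits $X_i$. A prime theory $u\supseteq T$ of that type contains $Y$ and $\eps$, hence $H$.

(b) Choose a prime $u\supseteq T$ with $H\in u$ and $Z\notin u$ whose type $t$ is maximal. Then $t\subseteq I$, and $t$ has colour $\eps$. Let $(C\to D)\in I\setminus t$, and take a prime $u'\supseteq u$ containing $C$ but not $D$. It omits $Y$, hence $Z$. By maximality its type is $t$, so $C\in t$ and $D\notin t$.

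(c) Call a node \emph{critical} if it forces $H$ but not $Z$. We show by induction on $F\in\Phi\cap\Lc(P)$ that a critical node forces $F$ iff $F\in t_0$. Only the case $F=C\to D$ needs an argument. Suppose $F\in t_0$. Every node above a critical node either forces $Y$, and hence $F$, or is critical, and then forces $D$ if it forces $C$. So critical nodes force $F$. Suppose $F\notin t_0$. Then either $F$ is a disjunct of $Z$, or $C\in t_0$ and $D\notin t_0$. In both cases critical nodes refute $F$.

Thus critical nodes force $E$. All other nodes forcing $H$ force $Y$, which implies $E$.
\end{proof}

\begin{theorem}\label{finite}
For finite $\Gamma$, a sequent is $\Gamma$-admissible iff it is derivable in $\AR_\Gamma$.
\end{theorem}
\begin{proof}
For soundness only $\mathsf V_E$ needs checking. Let $E'\in\Gamma$ prove $E$ and $\theta(H\to Z)$. If $E'\in\Gamma_{<E}$ we are done. Otherwise $E'$ is equivalent to $E$, and since $\theta(H)\vdash E$ we get $\vdash\theta(H\to Z)$. Suppose that no $\theta(H\to X_i)$ is provable. Take rooted models forcing $\theta(H)$ and refuting $\theta(X_i)$, and put a root of colour $\eps$ below them. This root refutes $\theta(Z)$ and therefore forces $\theta(H)$, a contradiction.

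Now let $\Delta\rhd\Theta$ be underivable. By cut and Zorn's lemma there is a set $T\supseteq\Delta$, disjoint from $\Theta$, such that every derivable sequent with all premises in $T$ has a conclusion in $T$. By $\mathsf{Ax}$, the set $T$ is deductively closed. By $\mathsf{Cov}$ and the finiteness of $\Gamma$, there is $E\in T\cap\Gamma$ with $T\cap\Gamma_{<E}=\emptyset$.

Let $\Phi$ consist of $P$ and the subformulas of $\Delta$, $\Theta$ and $E$. Let $\Kc$ be the class of rooted models all of whose types are in $G_T$. Suppose that a root of colour $\eps$ below some members of $\Kc$ forces $E$, and let $I$ be the intersection of their root types. By Lemmas~\ref{root}(a) and~\ref{visser}(c), the corresponding $\mathsf V_E$ is an axiom. By Lemma~\ref{visser}(a), none of its conclusions is in $T$. So $(H\to Z)\notin T$, and Lemma~\ref{visser}(b) provides a valuation at the root that puts the model in $\Kc$. Thus $\Kc$ is $E$-extendible.

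Apply Lemma~\ref{bridge} to $\bigwedge\Delta$. Each $C\in\Theta$ is omitted by a type in $G_T$, so it fails in a member of $\Kc$. That model forces $E$ and is fixed by $\theta$. Hence $E\nvdash\theta(C)$.
\end{proof}

Let $\mathsf B$ be the single-conclusion system with the axioms $A\rhd B$ for $A\vdash B$ and the rules
\[
\frac{A\rhd B\quad B\rhd C}{A\rhd C}\ \mathrm{Cut}\qquad
\frac{A\rhd B\quad A\rhd C}{A\rhd B\wedge C}\ \mathrm{Conj}\qquad
\frac{B\rhd A\quad C\rhd A}{B\vee C\rhd A}\ \mathrm{Disj}.
\]
In an extension of $\mathsf B$, call a prime theory \emph{closed} if it is closed under the derivable statements $A\rhd B$. If $A\rhd B$ is underivable, some closed theory contains $A$ and omits $B$. Indeed, take a maximal set containing $A$ from which $B$ is not $\rhd$-derivable; it is prime by Disj.

\begin{corollary}\label{prime}
If $\Gamma$ is a finite set of prime formulas, then $\adm_\Gamma$ is axiomatized by $\mathsf B$ together with $\top\rhd\bigvee\Gamma$ and
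\[
E\wedge(H\to Z)\ \rhd\ \bigvee_{i\le m}(H\to X_i)\vee\bigvee\Gamma_{<E}\qquad(E\in\Gamma,\ H\vdash E).
\]
\end{corollary}
\begin{proof}
Primality makes Disj sound. For completeness, repeat the preceding proof with a closed theory as $T$.
\end{proof}

Up to equivalence there are finitely many $\NNIL$ formulas over $P$, and each is a disjunction of prime ones \citep[Sections 3.2 and 3.5]{Moj22a}. So the corollary axiomatizes $\NNIL$-admissibility over $P$.

\subsection{$\NNIL$-admissibility}
Mojtahedi's system $\AR_\parr$ extends $\mathsf B$ by Montagna's rule, which passes from $A\rhd B$ to $(p\to A)\rhd(p\to B)$ for $p\in\parr$, and by the axioms
\[
\Bigl(F\to\bigvee_{n<i\le n+m}X_i\Bigr)\rhd\bigvee_{i\le n+m}X_i^F,\qquad\text{where }F=\bigwedge_{i\le n}(X_i\to Y_i).
\]
Here $X^F$ is $X$ if $X$ is a parameter or $\bot$, and is $F\to X$ otherwise. The system is sound for $\NNIL$-admissibility \citep[Corollary 4.6]{Moj22a}. For $\parr=\emptyset$ it is complete by Iemhoff's theorem.

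\begin{proposition}\label{counter}
If $\parr$ is finite and nonempty, $\AR_\parr$ is not complete for $\NNIL$-admissibility.
\end{proposition}
\begin{proof}
Let $e=\bigwedge\parr$, and consider the rule
\[
e\to(x\vee\neg x)\ \big/\ (e\to x)\vee(e\to\neg x).
\]
For every $E\in\Lc(\parr)$, the formula $E\wedge e$ is equivalent to $e$ or to $\bot$, so it is prime. Hence the rule is admissible relative to any $\Gamma\subseteq\Lc(\parr)$.

A derivation in $\AR_\parr$ would remain a derivation after adding a new parameter $r$. By soundness, the $\NNIL$ formula $e\to(r\vee\neg r)$ would then prove $(e\to r)\vee(e\to\neg r)$. This fails at a root of empty colour with two maximal successors, one forcing $e\wedge r$ and the other $e\wedge\neg r$.
\end{proof}

Thus Theorem 4.15 of \citep{Moj22a} needs a hypothesis on $\parr$. The gap is in the proof of its Theorem 4.12, where the saturated set used to verify goodness need not extend the root. Fresh parameters repair the statement.

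\begin{theorem}\label{nnil}
If $\parr$ is infinite, then $A\adm_{\NNIL}B$ iff $\AR_\parr\vdash A\rhd B$. This relation is $\coNEXP$-complete.
\end{theorem}
\begin{proof}
Let $\Phi$ be the set of subformulas of $A$ and $B$, and let $P$ be the set of parameters in $\Phi$. A \emph{certificate} is a finite tree whose nodes $\nu$ carry a set $\eps_\nu\subseteq P$ and a witnessed set $G_\nu$ of types containing $A$ and $\eps_\nu$, subject to these conditions.
\begin{itemize}
\item[(i)] For every intersection $I$ of members of $G_\nu$, some $t\in G_\nu$ of colour $\eps_\nu$ satisfies $t\lhd I$.
\item[(ii)] For each $t\in G_\nu$ whose colour is not $\eps_\nu$, there is a child $\mu$ of $\nu$ with $\eps_\mu=t\cap P$ and $t\in G_\mu\subseteq G_\nu$. There are no other children.
\item[(iii)] Some type at the root omits $B$.
\end{itemize}

Suppose that $A\rhd B$ is underivable. We build a certificate from the pairs $(w\cap P,G_w)$ for closed theories $w$, starting with one that contains $A$ and omits $B$.

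For (i), use the notation of Lemma~\ref{visser} with $T=w$ and $\eps=w\cap P$. Write $Z\to Y$ as the conjunction $F$ of the formulas $X\to Y$, where $X$ ranges over the disjuncts of $Z$. No $X^F$ is in $w$: for $X\in P\setminus\eps$ this is clear, and for $X\in\Phi\setminus I$ it follows from Lemma~\ref{visser}(a). Since $w$ is closed, $(F\to Z)\notin w$. As $\eps\subseteq w$, also $(H\to Z)\notin w$, and Lemma~\ref{visser}(b) applies.

For (ii) we follow \citep{Moj22a}. Let $u\supseteq w$ be a prime theory of type $t$. By Montagna's rule, all $\rhd$-consequences of $w\cup(u\cap P)$ lie in $u$. A maximal superset $v$ with this property is a closed theory, its primality following from Disj and the primality of $u$. Then $v\cap P=t\cap P$ and $t\in G_v\subseteq G_w$. Colours increase strictly along branches, so the construction terminates.

Next suppose that a certificate exists. Take a fresh parameter $r_\mu$ for each node $\mu$ other than the root. Let $c_\nu$ consist of $\eps_\nu$ and the $r_\mu$ on the path to $\nu$, including $\nu$ itself. Then $c_\nu\subseteq c_\mu$ iff $\mu$ is $\nu$ or a descendant of $\nu$. Over the enlarged set $P'$ of parameters, let $E$ be the conjunction of the formulas $\bigwedge c\to\bigvee(P'\setminus c)$ for all $c\subseteq P'$ different from every $c_\nu$. It is equivalent to an $\NNIL$ formula, and says that only the colours $c_\nu$ occur.

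Let $\Kc$ consist of the rooted models in which each node has some colour $c_\nu$ and a type in $G_\nu$. By (i) and (ii), $\Kc$ is $E$-extendible. We claim that each $t\in G_\nu$ is the root type of a member of $\Kc$ whose root colour contains $c_\nu$. By (ii) we may assume that $t$ has colour $\eps_\nu$. By induction the claim holds for all $t'\supsetneq t$ in $G_\nu$, and by Lemma~\ref{root} we can put a root of colour $c_\nu$ and type $t$ below the resulting models. Now (iii) and Lemma~\ref{bridge} show that $A\not\adm_{\NNIL}B$. Together with soundness, this proves the equivalence.

A certificate has size $2^{O(|\Phi|^2)}$ and can be checked in exponential time. For parameter-free rules it has one node and $E=\top$, so on these rules the relation is ordinary admissibility. That is $\coNEXP$-hard \citep{Jer07}.
\end{proof}

\section{Admissible rules relative to all parameter formulas}\label{sec-all}

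\subsection{Failure of projective resolution}
A formula $C$ is \emph{$\Lc(P)$-projective} if there are $\theta$ and $E\in\Lc(P)$ with $\vdash\theta(C)\leftrightarrow E$ and $C\vdash\theta(x)\leftrightarrow x$ for all $x$. In that case $C\vdash E$. An \emph{$\Lc(P)$-projective resolution} of $A$ is a finite set $\Pi$ of such formulas with $\bigvee\Pi\vdash A$ and $A\adm_P\bigvee\Pi$. For $P=\emptyset$ one always exists \citep{Ghil99}.

\begin{theorem}\label{nores}
If $P\ne\emptyset$, some formula has no $\Lc(P)$-projective resolution.
\end{theorem}
\begin{proof}
Fix $p\in P$, and put $e=\bigwedge(P\setminus\{p\})$ and $Z=x_1\vee x_2$. Let
\[
A=e\wedge\bigl((Z\to y)\to Z\bigr),\qquad B=(y\to x_1)\vee(y\to x_2).
\]
The points of $U$ forcing $e$ form a copy of the ladder $w_0,w_1,\dots$. Suppose that $\Pi$ is a resolution of $A$, and let $C\in\Pi$ come with $\theta$ and $E$ as above.

If $e\vdash E$, then $e\vdash\theta(A)$. This gives $e\vdash\theta(B)$, since otherwise a root forcing $e$ below suitable countermodels to the two disjuncts would refute $\theta(A)$. As $C\vdash e$, we get $C\vdash B$. If $e\nvdash E$, then $E$ fails at some $w_j$, and so at all $w_i$ with $i\ge j+2$. Hence $\bigvee\Pi\vdash B\vee F$ for some $F\in\Lc(P)$ that fails at $w_i$ for all large $i$.

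Fix such an $i\ge4$, and put
\[
\tau(y)=\varphi_{w_{i-3}}\vee\varphi_{w_{i-4}},\qquad\tau(x_1)=\psi_{w_{i-3}},\qquad\tau(x_2)=\psi_{w_{i-4}}.
\]
The only point of $\up w_i$ that refutes $\tau(Z)$ is $w_i$. It also refutes $\tau(Z\to y)$, because of $w_{i-2}$. So $w_i$ forces $\tau(A)$, while it refutes $\tau(B)\vee F$. This contradicts $A\adm_P\bigvee\Pi$, with side formula $\varphi_{w_i}$.
\end{proof}

\subsection{Runs}
Fix $A$ and $B$. Let $\Phi$ consist of their subformulas and $P$, and let $n=|\Phi|$. A \emph{state} is a triple $(\eps,G,D)$ such that:
\begin{itemize}
\item $\eps\subseteq P$, and $G$ is a witnessed set of types containing $A$;
\item $D$ is a family of subsets of $\Phi$, and it consists exactly of the subsets of members of $G\cap D$;
\item every member of $G\cap D$ has colour $\eps$.
\end{itemize}
Put $(\eps,G,D)\le(\eps',G',D')$ if $\eps\subseteq\eps'$, $G\supseteq G'$ and $D\subseteq D'$. There are at most $2^{2^{n+2}}$ states, and chains of states have length $O(2^n)$.

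A \emph{run} is a finite reduced model $M$ over $P$ with a monotone assignment of states $s\mapsto(\eps_s,G_s,D_s)$, where $\eps_s$ is the colour of $s$, satisfying these conditions.
\begin{itemize}
\item[(R1)] For each intersection $I$ of members of $G_s$, either $t\lhd I$ for some $t\in G_s\cap D_s$, or $I\notin D_{s'}$ for some $s'>s$.
\item[(R2)] Each $t\in G_s$ lies in $D_s$, or in $G_{s'}$ for some $s'>s$.
\item[(R3)] Some type in some $G_s$ omits $B$.
\end{itemize}
By (U1) we may regard $M$ as an upset of $U$.

\begin{lemma}\label{torun}
If $A\not\adm_PB$, there is a run.
\end{lemma}
\begin{proof}
Let $E\vdash\theta(A)$, and let a rooted model force $E$ and refute $\theta(B)$. Let $M$ be the image of that model in $U$, so that $M\Vdash E$. For $s\in M$, let $T_s$ be the set of root types of the models $\theta(K)$, where $K$ ranges over all rooted models whose root lies over $s$. Put $G_s=\bigcup_{s'\ge s}T_{s'}$, and let $D_s$ consist of the subsets of members of $T_s$. These are states. The assignment is monotone, because a node over $s$ sees a node over each $s'\ge s$. Conditions (R2) and (R3) are clear.

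For (R1), let $I$ be an intersection of members of $G_s$, and suppose that $I\in D_{s'}$ for all $s'>s$. Take models $K$ giving the intersected types. For each $s'>s$, also take a model with root over $s'$ that gives a type containing $I$. Put a root of colour $\eps_s$ below all of them, with no variable true. By (U2) and (U3) it lies over $s$. After applying $\theta$, its type $t$ is in $T_s$, and $t\lhd I$ by Lemma~\ref{root}(a).
\end{proof}

\begin{lemma}\label{fromrun}
If $M$ is a run, then $A\not\adm_{\{\varphi_{s_0}\}}B$ for some $s_0\in M$.
\end{lemma}
\begin{proof}
Take $s_0$ as in (R3). Let $\Kc$ consist of the rooted models in which each node lies over some $s\ge s_0$ and has a type in $G_s\cap D_s$.

Suppose that a new root below some members of $\Kc$ lies over $s\ge s_0$. The intersection $I$ of their root types is an intersection of members of $G_s$. For each $s'>s$, one of the old nodes lies over $s'$, and so $I\in D_{s'}$. By (R1) and Lemma~\ref{root}(a), the new root can be given a type in $G_s\cap D_s$. Thus $\Kc$ is $\varphi_{s_0}$-extendible.

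We claim that for $s\ge s_0$, each $t\in G_s\cap D_s$ is the root type of a member of $\Kc$ whose root lies over $s$. We use induction on $s$ from the top, and for fixed $s$ on $t$ from the largest types down. By (R2), every $t'\in G_s$ lies in $G_{s'}\cap D_{s'}$ for some $s'\ge s$. So every $t'\supsetneq t$ in $G_s$ is realized in $\Kc$ over some $s'\ge s$. For each $s'>s$ we have $t\in D_{s'}$, so some type containing $t$ is realized in $\Kc$ over $s'$. Put a root with the atoms of $t$ below all these models. It lies over $s$, and it has type $t$ by Lemma~\ref{root}.

By (R2) and (R3), some member of $\Kc$ therefore refutes $B$. Lemma~\ref{bridge} finishes the proof.
\end{proof}

\subsection{Small reduced models}
Let $\Sigma$ be a finite poset of \emph{labels}, with colours $\eps_\sigma\subseteq P$ depending monotonically on $\sigma\in\Sigma$. A \emph{$\Sigma$-model} is a finite poset with a monotone labelling $\lambda$ into $\Sigma$; each point has the colour of its label. Fix a $\Sigma$-model $M$. A point $u$ of another $\Sigma$-model is \emph{$M$-like} if there is $v\in M$ with the same label such that every label occurring strictly above $v$ also occurs strictly above $u$.

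\begin{theorem}\label{small}
Let $M$ be a reduced $\Sigma$-model with $k$ different labels. There is a reduced $\Sigma$-model with the same labels and $O(k^5)$ points, all of which are $M$-like. The implied constant is absolute.
\end{theorem}
\begin{proof}
Assume that $\Sigma=\lambda(M)$. We use two observations. First, a point below an $M$-like point of the same label is $M$-like. Second, a point of label $\sigma$ that sees every label greater than $\sigma$ is $M$-like, as one sees by comparing it with a maximal point of label $\sigma$ in $M$.

A \emph{fork at $\tau$} consists of a point $u$ of label $\tau$ and three distinct points, of labels $\ge\tau$, each incomparable with $u$. The part of $M$ without forks is narrow and can be shortened. A fork yields arbitrarily many new points, which can serve as separators.

\medskip\noindent\emph{Step 1: stopping at the first forks.}
List the points of $M$ label by label, with greater labels first, and with higher points first within a label. Go through the list, and keep a point $w$ unless the points kept so far contain a fork at some $\tau\ge\lambda(w)$. The kept points form an upset $V$ of $M$. So $V$ is reduced, and its points are $M$-like.

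Call $\tau$ \emph{forked} if $V$ contains a fork at $\tau$. Call $\sigma$ \emph{free} if $\sigma\le\tau$ for some forked $\tau$. Every label that is not free occurs in $V$. If $\tau$ is forked, no label smaller than $\tau$ occurs in $V$, since the fork is complete before such a label is reached. In particular, distinct forked labels are incomparable.

Let $L$ contain the last kept point of each forked label. Then $V\setminus L$ has no fork, since a fork at $\tau$ in $V\setminus L$ would have excluded that last point.

\medskip\noindent\emph{Step 2: shortening $V$.}
Let $V_\sigma=\{u_1,u_2,\dots\}$ be the set of points of label $\sigma$ in $V\setminus L$, in the order of the list. Each is incomparable with at most two others, so $V_\sigma$ has at most three maximal points. Moreover,
\begin{equation}\label{band}
u_j<u_i\quad\text{whenever }j\ge i+4 .
\end{equation}
Otherwise $u_i$ and $u_j$ are incomparable, and each of the three or more points listed between them is incomparable with one of them. Then $u_i$ or $u_j$ is incomparable with three points.

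Call $i$ a \emph{break} if $u_i$ and $u_{i+1}$ are related differently to some $v\in V\setminus V_\sigma$. By \eqref{band}, a single $v$ causes at most ten breaks. We count the breaks according to the kind of $v$.
\begin{itemize}
\item There are at most $k$ points $v\in L$.
\item If $v\notin L$ has a label greater than $\sigma$ and causes a break, then it is incomparable with a maximal point of $V_\sigma$. There are at most six such $v$.
\item Let $\rho<\sigma$. If some $v\in V_\rho$ causes the break $i$, then $u_i$ or $u_{i+1}$ is incomparable with a maximal point of $V_\rho$. At most six points of $V_\sigma$ have this property, so all of $V_\rho$ causes at most twelve breaks.
\item Points whose label is incomparable with $\sigma$ cause no breaks.
\end{itemize}
So $V_\sigma$ splits into $O(k)$ intervals with no break inside.

Let $J$ be such an interval with more than six points. View it as a poset with constants for its first three and last three points, and call the remaining points \emph{inner}. By \eqref{band} and the absence of breaks, all inner points are related in the same way to each point outside $J$.

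There are only finitely many first-order theories of quantifier rank $4$ of posets with six constants. Hence $J$ has the same rank $4$ theory as some poset $J'$ whose size is bounded by an absolute constant. Replace $J$ by $J'$, and label the new points by $\sigma$. Relate the constants to the outside as before, and relate the new inner points to the outside as the old inner points were. The old and new labelled structures satisfy the same sentences of rank $4$: in the Ehrenfeucht--Fra\"{\i}ss\'e game, play the identity outside $J$ and the winning strategy inside.

Do this for all intervals in turn. The inner points of the remaining intervals stay uniformly related to the outside, so the replacements do not interfere. We obtain a structure $V'$ with $O(k^2)$ points and the same rank $4$ theory as $V$. In particular, $V'$ is a reduced $\Sigma$-model, its points are $M$-like, it has the same labels as $V$, and it has a fork at every forked label.

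\medskip\noindent\emph{Step 3: producing separators.}
Regard $V'$ as an upset of $U$. We enlarge it by the following operation. Let $\tau$ be forked. Let $X$ be an antichain in the current upset with at least two points, whose labels are all $\ge\tau$ and include $\tau$. Add the point $s_X=\langle\eps_\tau,\up X\rangle$ with label $\tau$. If this point is already present, its label is $\le\tau$ and hence equals $\tau$, since no smaller label occurs. The result is again a reduced $\Sigma$-model whose points are $M$-like, and no new label has been introduced.

A fork $u;v_1,v_2,v_3$ at $\tau$ gives three points $s_{\{u,v_i\}}$. They are distinct because their immediate successors differ. None is above another, since $s_{\{u,v_j\}}$ is strictly below $u$ and so is above neither $u$ nor $v_i$.

Likewise, given an antichain of $r\ge3$ points of label $\tau$, the points $s_X$ for its subsets $X$ with $|X|\ge2$ form an antichain of size $2^r-r-1\ge r+1$. We add $r+1$ of them and repeat. After adding $O(k^4)$ points we have an antichain of $|V'|+2k$ points of label $\tau$. Choose $2k$ of them outside $V'$, and call them \emph{$\tau$-tags}.

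Do this for all forked $\tau$, and let $W$ be the upset generated by $V'$ and the tags. It has $O(k^5)$ points. Each tag is minimal in $W$, because $V'$ is an upset and distinct forked labels are incomparable.

\medskip\noindent\emph{Step 4: restoring the free labels.}
For each free $\sigma$, choose a forked $\tau\ge\sigma$ and two $\tau$-tags $g_\sigma,g'_\sigma$, using disjoint pairs for different $\sigma$. Add to $W$ a new point $x_\sigma$ of label $\sigma$, whose strict successors are:
\begin{itemize}
\item the points $x_\rho$ for free $\rho>\sigma$;
\item the points of $V'$ with label $\ge\sigma$;
\item the points of $\up g_\rho\cup\up g'_\rho$ for free $\rho\ge\sigma$.
\end{itemize}
This is a $\Sigma$-model in which all labels occur. The point $x_\sigma$ sees every label greater than $\sigma$, so it is $M$-like.

Finally, the model is reduced. Points of $W$ keep their separators. Given $w\in W$, one of $g_\sigma,g'_\sigma$ differs from $w$, and by its minimality it separates $x_\sigma$ from $w$. If $\rho\not\le\sigma$, then $g_\sigma$ separates $x_\sigma$ from $x_\rho$.
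\end{proof}

\subsection{$\Lc(P)$-admissibility}
Let $\Gamma_k=\{\varphi_s:s\in U,\ |\up s|\le k\}$. This set is finite.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for all finite $P$ and all $A,B$, the following statements are equivalent. Here $n$ is the number of formulas that are subformulas of $A$ or $B$ or members of $P$.
\begin{enumerate}
\item $A\adm_PB$.
\item $\AR_{\Gamma_k}\vdash A\rhd B$ for every $k$.
\item $\AR_{\Gamma_k}\vdash A\rhd B$ for $k=2^{2^{n+c}}$.
\item There is no run with at most $2^{2^{n+c}}$ points.
\item There is no run.
\end{enumerate}
In particular, $\adm_P$ is decidable, uniformly in $P$.
\end{theorem}
\begin{proof}
$1\Rightarrow2$: Theorem~\ref{finite}. $2\Rightarrow3$: trivial. $3\Rightarrow4$: Lemma~\ref{fromrun} and the soundness of $\AR_{\Gamma_k}$. $5\Rightarrow1$: Lemma~\ref{torun}.

$4\Rightarrow5$: Given a run $M$, apply Theorem~\ref{small} with the states as labels. Conditions (R1) and (R2) only require that the states strictly above a point meet certain sets, which are determined by the state of the point. So they hold at $M$-like points. Condition (R3) depends only on which states occur. The new model is therefore a run, and it has $O(2^{5\cdot2^{n+2}})$ points.
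\end{proof}

\section{The complexity of $\Lc(P)$-admissibility}\label{sec-compl}

\subsection{A tiling game}
Consider the following problem. We are given a finite set $\mathcal T$ of tiles, relations $R_1,R_2\subseteq\mathcal T^2$, a tile $t_0$, and $n$ in unary. Put $N=2^n$. Is there a map $f:\{0,\dots,2^N-1\}^2\to\mathcal T$ with $f(0,0)=t_0$ such that $(f(\alpha),f(\alpha'))\in R_d$ whenever $\alpha'$ arises from $\alpha$ by adding $1$ to coordinate $d$? By the usual encoding of computations as tilings \citep[see][]{vEB97}, this problem is $\DNEXP$-complete.

Write a square $\alpha$ as two $N$-digit binary numbers. The \emph{letter} $(d,\ell,e)$ records that digit $\ell$ of coordinate $d$ is $e$. The \emph{opposite} $\bar a$ of a letter $a$ has $1-e$ in place of $e$.

In the following game a square is written, at most one letter per move. Adam may write $(0,0)$, and then the play ends with the tile $t_0$. Otherwise he picks $d\in\{1,2\}$, writes the other coordinate, and writes a proper initial segment of coordinate $d$, most significant digit first. Eve then picks $(t,t')\in R_d$. Finally Adam completes coordinate $d$, either by $01\dots1$, ending with $t$, or by $10\dots0$, ending with $t'$.

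Eve wins \emph{for $f$} if the final tile is the value of $f$ at the written square. So $f$ is a tiling iff Eve has a winning strategy for $f$.

The available moves depend only on the current \emph{control}, which records the phase of the play, $d$, the current digit position and at most two tiles. Let $g_0$ be the initial control, and let $h_t$ be the final control with tile $t$. Choose $m\ge3$, polynomial in the input size, so that the letters, the controls and one further symbol $*$ have distinct names in $\{0,1\}^m$. With the obvious naming, the moves from a control can be listed in polynomial time.

\subsection{The reduction}
Let $P=\{p,q\}$. We allow rules to be given by circuits, that is, by formulas with shared subformulas. This is harmless: introduce a variable for each gate and add its defining equivalence to the premise.

Let $o$ be the maximal point of $U$ with colour $P$. The points $\langle\eps,\{o\}\rangle$ for $\eps\subsetneq P$ form an antichain of size $3$. Enlarging it as in Step 3 above, with empty colour, we get an antichain of $2m$ points $a_{j,e}$, where $1\le j\le m$ and $e\in\{0,1\}$. They generate an upset $V_0$ with $O(m^2)$ points, whose only maximal point is $o$. Let $V_0^-$ be $V_0$ without the $a_{j,e}$. It contains a point of empty colour. For $i\in\{0,1\}^m$ put
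\[
b_i=\langle\emptyset,V_0^-\cup\{a_{j,i_j}:j\le m\}\rangle,\qquad V=V_0\cup\{b_i:i\in\{0,1\}^m\}.
\]
The $b_i$ are pairwise incomparable. Write $\psi_{j,e}$ for $\psi_{a_{j,e}}$, and define
\begin{align*}
\delta_0&=\bigvee_{v\in V_0}\varphi_v,&
\eta&=\bigvee_{v\in V_0^-}\psi_v\vee\bigvee_j(\psi_{j,0}\wedge\psi_{j,1}),\\
\delta&=(\eta\to\delta_0)\wedge\bigwedge_j(\psi_{j,0}\vee\psi_{j,1}),&
\beta_i&=\Bigl(\delta\wedge\bigwedge_j\psi_{j,1-i_j}\Bigr)\to\delta_0 .
\end{align*}

The formula $\delta$ holds exactly on $V$. It clearly holds there. Conversely, let $s\notin V_0$ force $\delta$. Every point of $\up s\setminus V_0$ sees all of $V_0^-$, so it has empty colour. It also sees at least one point of each pair $a_{j,0},a_{j,1}$, while $s$ sees at most one. By (U4), $s$ is some $b_i$. It follows that $\beta_i$ holds exactly at the points that do not see $b_i$. Put $\gamma_i=\beta_i\vee\delta$. This fails exactly at the points outside $V$ that see $b_i$.

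Consider the following parameter formulas.
\begin{itemize}
\item[(A1)] $\psi_{j,e}\to\delta$, for all $j$ and $e$.
\item[(A2)] $\beta_a\wedge\beta_{\bar a}\to\delta$, for each letter $a$.
\item[(A3)] $\beta_*\to\gamma_i$, for each $i\in\{0,1\}^m$ that is not a letter.
\item[(A4)] $(\beta_{\bar a}\to\gamma_{g'})\to\gamma_g$, for each move of Adam from control $g$ to $g'$ that writes $a$. If the move writes nothing, take $\gamma_{g'}\to\gamma_g$ instead.
\item[(A5)] $\bigwedge_{g'}\gamma_{g'}\to\gamma_g$, for each control $g$ of Eve, where $g'$ ranges over the controls she can move to.
\end{itemize}
There are exponentially many of them, but a single polynomial-size circuit $C(y_1,\dots,y_m)$ over $P$ produces them all. On a tuple $i$ of constants, $C(i)$ is equivalent to the conjunction of (A1) and those formulas (A2)--(A5) whose index $a$, $i$ or $g$ is named by $i$. To build $C$, compute the required names by a Boolean circuit, and select $\psi_{j,0}$ or $\psi_{j,1}$ according to their bits.

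Take a variable $x_t$ for each tile. Let $A$ be the conjunction of $\neg\neg(p\wedge q)$ and the following formulas.
\begin{itemize}
\item[(A6)] $(\beta_*\wedge x_t\to\delta)\to\gamma_{h_t}$, for each tile $t$.
\item[(A7)] $x_t\wedge x_{t'}\to\delta$, for $t\ne t'$.
\item[(A8)] $\bigwedge_j(\neg y_j\vee\neg\neg y_j)\to C(\neg y_1,\dots,\neg y_m)$.
\end{itemize}
Put $F_0=\bot$ and $F_j=(y_j\to F_{j-1})\vee(\neg y_j\to F_{j-1})$, and let $B=F_m\vee\gamma_{g_0}$. By induction, $F_m$ is not a theorem, and every model refuting it realizes all classical valuations of $y_1,\dots,y_m$ at its maximal nodes. The rule $A/B$ is computable in polynomial time.

For a square $\alpha$, define its \emph{cell} by
\[
c_\alpha=\langle\emptyset,V_0\cup\{b_a:a\text{ is a letter of }\alpha\}\rangle .
\]
The cells are distinct points outside $V$.

\begin{lemma}\label{hard1}
If $A\not\adm_PB$, there is a tiling.
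\end{lemma}
\begin{proof}
Let $E\vdash\theta(A)$ and $E\nvdash\theta(B)$. We first show that $E$ proves (A1)--(A5). Fix $i\in\{0,1\}^m$. Some model of $E$ refutes $\theta(F_m)$, so it has a maximal node where each $\theta(\neg y_j)$ has the truth value $i_j$. Both $p$ and $q$ hold at that node. Let $\kappa$ replace every variable by its truth value there. Each $\kappa\theta(\neg y_j)$ is a negated parameter formula. Under $\neg\neg(p\wedge q)$, such a formula is equivalent to its value at $p=q=\top$. Hence $E\vdash\kappa\theta(\neg y_j)\leftrightarrow i_j$. Applying $\kappa\theta$ to (A8) gives $E\vdash C(i)$.

Let $\xi_t$ be $\theta(x_t)$ with all variables replaced by $\top$. Then $E$ proves (A6) and (A7) with $\xi_t$ in place of $x_t$. Take $s\in U$ forcing $E$ and refuting $\gamma_{g_0}$. Put $f(\alpha)=t$ if $c_\alpha\ge s$ and $c_\alpha\Vdash\xi_t$. By (A7) there is at most one such $t$. If there is none, choose $f(\alpha)$ arbitrarily.

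Eve plays so as to maintain a point of $\up s$ that refutes $\gamma_g$ for the current control $g$, and forces $\beta_{\bar a}$ for every letter $a$ written so far. By (A4) and (A5) she can do this. Suppose that the play writes $\alpha$ and ends with $t$. By (A6) there is a point $u\notin V$, above her last point, which forces $\beta_*$ and $\xi_t$.

Every point of $\up u\setminus V$ sees all of $V_0$ by (A1), and so has empty colour. By (A3) it sees $b_i$ only when $i$ is a letter. It forces $\beta_{\bar a}$ for each letter $a$ of $\alpha$, so by (A2) it sees $b_a$. Now (U4) gives $u=c_\alpha$. Thus $f(\alpha)=t$, and Eve wins.
\end{proof}

\begin{lemma}\label{hard2}
If there is a tiling, then $A\not\adm_PB$.
\end{lemma}
\begin{proof}
Let $f$ be a tiling. Consider the finite tree of partial plays that follow a winning strategy of Eve for $f$. Working from the leaves to the root, assign to each partial play $\omega$ with control $g$ the point
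\[
r_\omega=\Bigl\langle\emptyset,\ V_0\cup\{b_*,b_g\}\cup\bigcup_{\omega'}\up r_{\omega'}\Bigr\rangle,
\]
where $\omega'$ ranges over the children of $\omega$. At a leaf with written square $\alpha$, use $\up c_\alpha$ in place of the last union. Let $s$ be the point assigned to the empty play, and put $E=\varphi_s$. Define
\[
\theta(x_t)=\delta\vee\bigvee_{f(\alpha)=t}\varphi_{c_\alpha},
\]
and let $\theta$ fix the other variables. Then $\theta(x_t)$ holds exactly on $V$ and at the cells with tile $t$. This gives (A7).

The points of $\up s\setminus V$ are cells and points $r_\omega$. Each of them sees $V_0$ and a cell, so (A1) and (A2) hold at $s$. Only the cells among them force $\beta_*$, so (A3) holds.

If a point of $\up s$ refutes $\gamma_g$ for a control $g$, it sees some $r_\omega$ where $\omega$ has control $g$. For each child $\omega'$ of $\omega$, with control $g'$, the point $r_{\omega'}$ refutes $\gamma_{g'}$. If the move to $\omega'$ writes $a$, then every square completed after $\omega'$ has the letter $a$, and so $r_{\omega'}\Vdash\beta_{\bar a}$. This proves (A4) and (A5). If $g=h_t$, then $r_\omega$ sees a cell with tile $t$, because Eve wins. That cell refutes $\beta_*\wedge\theta(x_t)\to\delta$, which proves (A6).

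So $E$ proves every $C(i)$, and (A8) follows by distinguishing cases. Also $E\vdash\neg\neg(p\wedge q)$, since $o$ is the only maximal point of $\up s$. Hence $E\vdash\theta(A)$.

Finally, in $\up s$ replace $o$ by a rooted countermodel to $F_m$ in which $p$ and $q$ hold everywhere. Make all variables false at the other points. The root still lies over $s$, so it forces $E$ and refutes $\gamma_{g_0}$. It also refutes $F_m$. Hence $E\nvdash\theta(B)$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{complexity}
Let $P$ be a fixed finite set. The relation $\adm_P$ is $\coNEXP$-complete if $|P|\le1$, and $\coDNEXP$-complete if $|P|\ge2$.
\end{theorem}
\begin{proof}
A proposed run $M$ can be checked in time polynomial in $|M|$ and $2^{|\Phi|}$. For (R1), note that $I$ is an intersection of members of $G$ iff $I=\bigcap\{t\in G:I\subseteq t\}$. So Theorem~\ref{main} puts $\adm_P$ in $\coDNEXP$.

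If $|P|\le1$, then $U$ is a union of two chains, so a run has only $O(2^{|\Phi|})$ different states. Theorem~\ref{small} then gives a run of size $2^{O(|\Phi|)}$, and $\adm_P$ is in $\coNEXP$.

For the lower bounds, let $r\notin P$ be a parameter not occurring in $A$ or $B$. Then
\[
A\adm_PB\quad\text{iff}\quad(r\wedge A)\adm_{P\cup\{r\}}B .
\]
Indeed, a counterexample $E,\theta$ to the left side gives the counterexample $E\wedge r,\theta$ to the right side. In a counterexample to the right side we have $E\vdash r$, and we may replace $r$ by $\top$. So it suffices to treat $P=\emptyset$ and $|P|=2$. The first case is ordinary admissibility, which is $\coNEXP$-hard \citep{Jer07}. The second is given by Lemmas~\ref{hard1} and~\ref{hard2}.
\end{proof}

\begin{remark}
The doubly exponential bound in Theorem~\ref{main} is necessary when $|P|\ge2$, with no complexity-theoretic assumption. Take the rule built from a solvable tiling instance. Adam can force any square to be written. So the proof of Lemma~\ref{hard1} shows that, if the rule fails relative to $\varphi_s$, then $s$ sees all $2^{2N}$ cells. The rule itself has size polynomial in $\log N$.
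\end{remark}

Theorem~\ref{main} characterizes $\adm_P$ by a system that depends on the size of the rule. We have not found one schematic system that serves for all rules.

\begin{question}
For finite $P\neq\emptyset$, does $\adm_P$ have an axiomatization by finitely many natural schemata, in the style of $\AR_\parr$?
\end{question}

\end{document}
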